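# Sharp stochastic Galerkin rates for random parabolic equations without symmetry, common domains or uniform ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove fully discrete error estimates for the standard polynomial chaos Galerkin method for $u'=-A_zu$, where $A_z$ is given by a random sectorial form. The estimates are uniform in time, and the rate in the random variable needs no spatial regularity of the coefficients or the data. Lognormal coefficients are included. We obtain sharp algebraic rates for finite smoothness, exponential or root-exponential rates for analytic dependence, and rates independent of the number of parameters. The main tool is a Jackson inequality for functions with values in a Hilbert space whose norm varies with the parameter.

## 1. Known results and what is new

Let $A_z$ be the operator in $H$ associated with a form $a_z$ on $V\hookrightarrow H$, where $z\in\mathbb R^N$ is random. We approximate $u(t,z)=e^{-tA_z}u_0(z)$ by a Galerkin method in $z$ and in space, combined with rational time stepping.

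The best fully discrete result that I know in this generality is the main theorem of Klioba and Seifert [KS]. It assumes that:

- the parameters are independent and normal, Gamma or Beta distributed;
- the forms are symmetric, uniformly bounded and uniformly coercive, and $V\hookrightarrow H$ is compact;
- the domains $\mathcal D^s$ of the relevant powers $A_z^s$ do not depend on $z$;
- $|\rho(z)^{\alpha/2}\partial_z^\alpha a_z(u,v)|\le C\|u\|_{\mathcal D^1}\|v\|_H$ for $|\alpha|\le2\ell$, with a weight $\rho$ in the Gamma variables.

Let $n$ be the chaos degree, $m^{-p_x}$ the stationary spatial rate on $\mathcal D^s$, and $\tau$ the largest step of an A-stable method of order $p_t$. They bound the mean-square error on $[0,T]$ by

$$C_Tn^{-\ell}\|u_0\|_{H^{2\ell}_\rho(\mathcal D^1)}+C_T(m^{-p_x}+\tau^{p_t})\|u_0\|_{L_2(\mathcal D^{\max\{s+1,p_t\}})}.\tag{KS}$$

They also report a non-symmetric version from Klioba's thesis. It needs further coefficient bounds and an extra $\varepsilon$ of spatial regularity, and it covers implicit Euler and Crank–Nicolson.

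Other results concern more special problems or other methods.

- For affine coefficients with bounded parameters, exponential and dimension-independent Galerkin rates are in [NT, HS1]. Collocation is analysed in [BNT, ZG]. Pathwise discretization without uniform ellipticity is analysed in [LMM].
- For lognormal elliptic problems, the Galerkin rates in [G, HS2] use a modified Gaussian measure. The unmodified method can fail to converge in the natural norm of the elliptic problem [MS].
- Dimension-independent rates for best $n$-term approximation or interpolation of lognormal problems are in [BCDM, DNSZ, MSZ], partly under weaker summability assumptions than ours. These do not bound the error of the standard Galerkin method.

Theorem 1 below improves (KS), for the same scheme, in five ways.

1. **Data.** The norm of $H^{2\ell}_\rho(\mathcal D^1)$ is replaced by that of $H^{2\ell}_\rho(H)$. The constants do not depend on $T$. For Beta parameters the rate is $n^{-2\ell}$.
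2. **Structure.** Symmetry, compactness and common domains are not needed, and there is no $\varepsilon$-loss. Every $A(\theta)$-stable rational method is allowed, with arbitrary steps. The parameters may be dependent.
3. **Uniform ellipticity is removed, with no loss of rate.** The coefficients may grow or degenerate like $\exp(\pm|z|^{1+\beta})$ in a normal parameter, for any $\beta<1$. For $\beta=1$ the scheme need not exist.
4. **Analytic dependence.** In [KS], exponential rates are expected in this case and left to future work. We prove $e^{-cn}$ for Beta parameters and $e^{-c\sqrt n}$ for normal and Gamma parameters. For normal parameters the exponent $1/2$ is optimal, even for entire, uniformly elliptic coefficients.
5. **Many parameters.** For normal parameters with summable influence, the unmodified scheme converges at a rate independent of $N$.

## 2. Setting and main theorem

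Let $V\hookrightarrow H$ be separable complex Hilbert spaces, with $V$ dense in $H$. Real problems are complexified. Write $\Sigma_\theta=\{\zeta:|\arg\zeta|\le\theta\}\cup\{0\}$.

### Parameters

Let $\mu=\mu_1\otimes\dots\otimes\mu_N$ on $I_1\times\dots\times I_N$. Each factor is one of the following probability measures, where $\kappa,\kappa'>-1$.

| type | $I$ | density proportional to | $\rho(z)$ | $\xi(z)$ | $\omega(n)$ |
|---|---|---|---|---|---|
| normal | $\mathbb R$ | $e^{-z^2/2}$ | $1$ | $\sqrt{1+z^2}$ | $\sqrt n$ |
| Gamma | $(0,\infty)$ | $z^\kappa e^{-z}$ | $z$ | $\sqrt{1+z}$ | $\sqrt n$ |
| Beta | $(-1,1)$ | $(1-z)^\kappa(1+z)^{\kappa'}$ | $1-z^2$ | $1$ | $n$ |

A subscript $j$ refers to the variable $z_j$. Put $D_j^i=\rho_j^{i/2}\partial_j^i$. The law of $z$ is any probability measure $\mathbb P\le M_0\mu$; in [KS], $\mathbb P=\mu$. The norms of $L_2(\mathbb P;H)$ and $L_2(\mu;H)$ are written $\|\cdot\|_{\mathbb P}$ and $\|\cdot\|_\mu$.

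### Forms

Put $[v]_z=(\operatorname{Re}a_z(v,v))^{1/2}$. Fix $\theta\in(0,\pi/2)$, $L>0$ and $\beta\in[0,1)$.

**(S)** Each $a_z$ is a bounded coercive form on $V$, with constants that may depend on $z$, and $a_z(v,v)\in\Sigma_\theta$ for all $v$.

**(R$_k$)**, for $k=(k_1,\dots,k_N)$ with all $k_j\ge1$. For $u,v\in V$, the function $a_z(u,v)$ is $C^{k_j}$ in $z_j$, and

$$|D_j^ia_z(u,v)|\le i!\,(L\xi_j^\beta)^i\,[u]_z[v]_z\qquad(1\le i\le k_j).$$

We always assume (S) and (R$_{(1,\dots,1)}$). Let $z_j^*=1$ in the Gamma case and $z_j^*=0$ otherwise. Integrating $|\partial_j\log[v]_z|\le\frac L2\xi_j^\beta\rho_j^{-1/2}$ gives

$$\Big|\log\frac{[v]_z}{[v]_{z^*}}\Big|\le2L\sum_j\xi_j(z_j)^{1+\beta}\qquad(v\ne0).\tag{1}$$

It follows that $z\mapsto a_z$ is locally Lipschitz in the norm of bounded forms. This gives the measurability used below.

### The scheme

Let $W\subset V$ be a closed subspace, $H_W$ its closure in $H$, and $P_W$ the orthogonal projection onto $H_W$. Let $A_{z,W}$ be the operator in $H_W$ associated with $a_z|_{W\times W}$. For $s\ge0$, the stationary spatial error is

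$$\varepsilon_s(z)=\|(A_z^{-1}-A_{z,W}^{-1}P_W)A_z^{-s}\|_{\mathcal L(H)}.$$

Let $\mathcal P$ be a finite-dimensional space of polynomials in $z$. By (1) and $\beta<1$, the form $\int a_z(u(z),v(z))\,d\mathbb P$ is bounded and coercive on $\mathcal P\otimes W$, with constants depending on $\mathcal P$. Let $B$ be its operator in $\mathcal P\otimes H_W$, and let $P$ be the orthogonal projection of $L_2(\mathbb P;H)$ onto that space.

Let $r$ be a rational function with $|r|\le1$ on $\Sigma_\theta$ and $r(\zeta)=e^{-\zeta}+O(\zeta^{p+1})$ at $0$, for an integer $p\ge1$. For steps $0<\tau_i\le\tau$, set

$$t_l=\tau_1+\dots+\tau_l,\qquad U^l=r(\tau_lB)\cdots r(\tau_1B)Pu_0 .$$

Below, $A^qu_0$ denotes $z\mapsto A_z^qu_0(z)$. A norm is infinite if its argument is undefined.

**Theorem 1.** Let $u_0\in L_2(\mu;H)$. There is a number $\delta$, defined in (6), such that for all $s\ge0$, $0\le q\le p$ and $l\ge0$,

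$$\|U^l-u(t_l)\|_{\mathbb P}\le C\big(\delta+\|\varepsilon_sA^{s+1}u_0\|_{\mathbb P}+\tau^q\|A^qu_0\|_{\mathbb P}\big).\tag{2}$$

If all steps equal $\tau$ and $|r|<1$ on $(\Sigma_\theta\setminus\{0\})\cup\{\infty\}$, then for $l\ge1$ also

$$\|U^l-u(t_l)\|_{\mathbb P}\le C\big(\delta+t_l^{-1}\|\varepsilon_0u_0\|_{\mathbb P}+(\tau/t_l)^p\|u_0\|_{\mathbb P}\big).\tag{3}$$

Here $C$ depends only on $\theta$, $r$ and $M_0$. The number $\delta$ satisfies the following bounds, uniformly in $W$. In (a) and (b), $\mathcal P$ contains every monomial $z^\nu$ with $\nu_j\le n_j$ for all $j$, where $n_j\ge1$.

**(a) Finite smoothness.** Under (R$_k$), with $C=C(\theta,L,\beta,k,\mu)$,

$$\delta\le C\sum_{j=1}^N\omega_j(n_j)^{-k_j}\sum_{i=0}^{k_j}\|D_j^iu_0\|_\mu .$$

**(b) Analytic dependence.** Suppose that (R$_k$) holds for all $k$, with $\beta=0$ and one $L$, and that $\|D_j^iu_0\|_\mu\le M\,i!\,L^i$ for all $j$ and $i\ge0$. Then, with $C,c>0$ depending only on $\theta,L,\mu$,

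$$\delta\le CM\sum_{j=1}^Ne^{-c\,\omega_j(n_j)}.$$

**(c) Many parameters.** Let all $\mu_j$ be normal. Let $b_j>0$ satisfy $\sum_jb_j^\sigma\le S$, where $0<\sigma<1$. Suppose that $a_z(u,v)$ and $u_0(z)$ are smooth in $z$, with

$$|\partial^\alpha a_z(u,v)|\le|\alpha|!\,b^\alpha[u]_z[v]_z\quad(\alpha\ne0),\qquad\|\partial^\alpha u_0(z)\|_H\le M|\alpha|!\,b^\alpha\quad(\text{all }\alpha).$$

For each $d\ge1$ there is an explicit space $\mathcal P$ spanned by $d$ monomials, depending only on $d,b,\theta$, for which

$$\delta\le C(\theta,\sigma,S)\,M\,d^{-(1/\sigma-1/2)}.$$

## 3. Proof of (2) and (3)

The contour argument and the scalar estimates in this section are classical; see [T]. We arrange them so that no regularity theory for the coupled operator $B$ is needed.

Put $\varphi=3\pi/4-\theta/2$, so that $\pi/2<\varphi<\pi-\theta$. Resolvent parameters $\lambda$ always lie in $\Sigma_\varphi\setminus\{0\}$. For a form $a$ with $a(v,v)\in\Sigma_\theta$, put

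$$a^\lambda=a+\lambda(\cdot,\cdot),\qquad|v|_\lambda^2=\operatorname{Re}a(v,v)+|\lambda|\|v\|^2.$$

The angle between $a(v,v)$ and $\lambda$ is at most $\theta+\varphi<\pi$. Also $|a(u,v)|^2\le(1+\tan\theta)^2\operatorname{Re}a(u,u)\operatorname{Re}a(v,v)$. Hence there is $K=K(\theta)\ge1$ with

$$|v|_\lambda^2\le K|a^\lambda(v,v)|,\qquad|a^\lambda(u,v)|\le K|u|_\lambda|v|_\lambda.\tag{4}$$

If $a$ is closed and densely defined, with operator $T$, this gives $|(\lambda+T)^{-1}x|_\lambda\le K|\lambda|^{-1/2}\|x\|$ and $\|(\lambda+T)^{-1}\|\le K/|\lambda|$. Moreover,

$$e^{-tT}=\frac1{2\pi i}\int_{\mathcal C_t}e^{t\lambda}(\lambda+T)^{-1}d\lambda,$$

where $\mathcal C_t$ is the boundary of $\{\lambda\in\Sigma_\varphi:|\lambda|\ge1/t\}$, oriented upwards. By scaling,

$$\int_{\mathcal C_t}|e^{t\lambda}|\frac{|d\lambda|}{|\lambda|}\le C,\qquad\int_{\mathcal C_t}|e^{t\lambda}||d\lambda|\le\frac Ct.\tag{5}$$

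We also use the Crouzeix–Delyon theorem ([CD]; see also [Ha, §7.1]). For such $T$, and for $f$ continuous on $\Sigma_\theta\cup\{\infty\}$ and holomorphic in the interior, $\|f(T)\|\le C\sup_{\Sigma_\theta}|f|$ with an absolute constant.

Write $|\cdot|_{z,\lambda}$ for the norm $|\cdot|_\lambda$ belonging to $a_z$. Define

$$w_\lambda(z)=(\lambda+A_{z,W})^{-1}P_Wu_0(z),\qquad
\delta=\sup_\lambda|\lambda|^{1/2}\inf_{v\in\mathcal P\otimes W}\Big(\int|w_\lambda(z)-v(z)|_{z,\lambda}^2\,d\mu\Big)^{1/2}.\tag{6}$$

Thus $\delta$ is a seminorm in $u_0$, and $\delta\le K\|u_0\|_\mu$.

**Step 1: space.** Fix $z$ and omit it. Put $y=(\lambda+A)^{-1}u_0$ and $y_W=A_W^{-1}P_WAy$. Then

$$(\lambda+A_W)(w_\lambda-y_W)=\lambda P_W(y-y_W),$$

so $\|y-w_\lambda\|_H\le(1+K)\|y-y_W\|_H$. Since $y-y_W=(A^{-1}-A_W^{-1}P_W)A(\lambda+A)^{-1}u_0$, we get

$$\|y-w_\lambda\|_H\le C\min\big\{|\lambda|^{-1}\varepsilon_s\|A^{s+1}u_0\|_H,\ \varepsilon_0\|u_0\|_H\big\}.$$

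**Step 2: randomness.** Put $\tilde w=(\lambda+B)^{-1}Pu_0$. Integrating the equation for $w_\lambda$ gives

$$\int a_z^\lambda(w_\lambda-\tilde w,v)\,d\mathbb P=0\qquad(v\in\mathcal P\otimes W).$$

The form $\int a_z\,d\mathbb P$ is again sectorial of angle $\theta$. So (4) holds for it on all functions with $\int|v|_{z,\lambda}^2\,d\mathbb P<\infty$. Céa's argument yields

$$|\lambda|^{1/2}\|w_\lambda-\tilde w\|_{\mathbb P}\le K^2\inf_{v\in\mathcal P\otimes W}\Big(\int|w_\lambda-v|_{z,\lambda}^2\,d\mathbb P\Big)^{1/2}\le K^2M_0^{1/2}|\lambda|^{-1/2}\delta.$$

Insert Steps 1 and 2 into the contour integrals. By (5) and Minkowski's inequality,

$$E(t):=\|e^{-tB}Pu_0-u(t)\|_{\mathbb P}\le C\delta+C\min\big\{\|\varepsilon_sA^{s+1}u_0\|_{\mathbb P},\ t^{-1}\|\varepsilon_0u_0\|_{\mathbb P}\big\}\tag{7}$$

for $t>0$. The first of these two bounds extends to $t=0$ by continuity.

**Step 3: time.** There are $c,c_0>0$ such that, for $\zeta\in\Sigma_\theta$ with $|\zeta|\le c_0$,

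$$|r(\zeta)|\le e^{-c|\zeta|},\qquad|e^{-\zeta}|\le e^{-c|\zeta|},\qquad|r(\zeta)-e^{-\zeta}|\le C|\zeta|^{p+1}.$$

Let $F(\zeta)=\prod_{i\le l}r(\tau_i\zeta)-e^{-t_l\zeta}$. Telescoping gives, for $|\tau\zeta|\le c_0$,

$$|F(\zeta)|\le C\sum_{i\le l}|\tau_i\zeta|^{p+1}e^{-ct_l|\zeta|}\le C|\tau\zeta|^p\,t_l|\zeta|\,e^{-ct_l|\zeta|}.\tag{8}$$

Also $|F|\le2$ on $\Sigma_\theta$. Put $Z(\zeta)=(1-(1+\tau\zeta)^{-1})^p$. Then $|F/Z|\le C$ on $\Sigma_\theta$, and the Crouzeix–Delyon theorem gives

$$\|F(B)Pu_0\|_{\mathbb P}\le C\|Z(B)Pu_0\|_{\mathbb P}.$$

The function $(1+\tau\zeta)^{-1}$ is the Laplace transform of a probability measure on $[0,\infty)$. Hence $Z$ is the Laplace transform of a signed measure of total variation at most $2^p$. Therefore

$$\|Z(B)Pu_0\|_{\mathbb P}\le2^p\sup_{t\ge0}E(t)+\|Z(A)u_0\|_{\mathbb P}.$$

Since $|Z(\zeta)\zeta^{-q}|\le\tau^q$ on $\Sigma_\theta$, the last term is at most $C\tau^q\|A^qu_0\|_{\mathbb P}$. Together with (7), this proves (2).

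For (3), estimate (8) gives $|F|\le C(\tau/t_l)^p=Cl^{-p}$ when $|\tau\zeta|\le c_0$. On the rest of $\Sigma_\theta$, the extra hypothesis on $r$ gives $|F|\le2e^{-c'l}$. Thus $\|F(B)\|\le Cl^{-p}$, and (7) proves (3). ∎

## 4. A Jackson inequality for varying norms

The norms in (6) need not be uniformly equivalent in $z$, so the usual estimates for the chaos projection do not apply. We construct another approximation operator.

Three known ideas enter: restricted-range inequalities and the Jackson–Favard iteration from Freud's theory [Lu], the wave representation of spectral multipliers [CGT], and cutoffs with subexponentially decaying Fourier transform [IPX]. The additional step is to run the wave energy estimate in the varying norm.

In this section $N=1$, and $X$ is a separable Hilbert space. Let $\mathcal P_n$ be the polynomials of degree at most $n$, and $R_n$ the orthogonal projection onto $\mathcal P_n\otimes X$ in $L_2(\mu;X)$. A function $f$ is *of class $k$* if $f,\dots,f^{(k-1)}$ are locally absolutely continuous and $D^0f,\dots,D^kf$ have finite norm.

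### 4.1 A fixed norm

The measure $\rho^i\mu$, with density $\varpi_i$, is a multiple of a measure of the same type as $\mu$. Its orthogonal polynomials form a basis of eigenfunctions of

$$Q_if=-\varpi_i^{-1}(\rho\varpi_if')'.$$

The eigenvalue in degree $d$ is $d$ in the normal and Gamma cases, and $d(d+\kappa+\kappa'+2i+1)$ in the Beta case.

Let $f\in L_2(\rho^i\mu;X)$ with $f'\in L_2(\rho^{i+1}\mu;X)$, and let $v$ be a polynomial. Then

$$\int(f',v')\,\rho^{i+1}d\mu=\int(f,Q_iv)\,\rho^id\mu.\tag{9}$$

Indeed, $h=\rho\varpi_i(f,v')$ has an integrable derivative, so it has limits at both ends of $I$. These limits vanish, because $h/\rho$ is integrable and $1/\rho$ is not integrable at either end.

Let $R_n^{[i]}$ be the projection for $\rho^i\mu$. Identity (9) gives

$$(R_n^{[i]}f)'=R_{n-1}^{[i+1]}f'.\tag{10}$$

In particular, polynomials approximate $f$ and $f'$ simultaneously in these two spaces.

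**Lemma 2.** Let $\|\cdot\|$ be the norm of $L_2(\mu;X)$.

1. If $f$ is of class $k$, then $\|D^kR_nf\|\le\|D^kf\|$. If also $k\le n/2$, then $\|f-R_nf\|\le(2/\omega(n))^k\|D^kf\|$.
2. For polynomials $f$ and $i\le k$, we have $\|\xi^{k-i}D^if\|\le C_k\sum_{m\le k}\|D^mf\|$.
3. There is $\epsilon=\epsilon(\mu)>0$ such that $\|e^{\epsilon\xi^2}v\|\le2^n\|v\|$ for $v\in\mathcal P_n\otimes X$ and $n\ge1$.

*Proof.* (1) The first claim follows from (10). All eigenvalues in degree greater than $d$ are at least $\omega(d)^2$. So (9), Bessel's inequality and (10) give

$$\|f-R_d^{[i]}f\|_{L_2(\rho^i\mu)}\le\omega(d)^{-1}\|f'-R_{d-1}^{[i+1]}f'\|_{L_2(\rho^{i+1}\mu)}.$$

Iterate this $k$ times.

(2) The Beta case is trivial. Otherwise let $x=|z|$ in the normal case and $x=\sqrt z$ in the Gamma case, and put $Y_{m,i}=\|x^mD^if\|$. Integration by parts against the exponential factor of the density gives

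$$Y_{m,i}^2\le C_{m,i}Y_{m-1,i}^2+2Y_{m,i}Y_{m-1,i+1}\qquad(m\ge1).$$

Hence $Y_{m,i}\le C(Y_{m-1,i}+Y_{m-1,i+1})$. Induction on $m$ proves the claim.

(3) The three-term recurrence gives $\|\xi^2v\|\le C_0(n+1)\|v\|$, and $\xi^2v$ has degree at most $n+2$. With $\epsilon=1/(4C_0)$,

$$\|e^{\epsilon\xi^2}v\|\le\sum_{m\ge0}\frac{(n+1)(n+3)\cdots(n+2m-1)}{4^m\,m!}\|v\|=2^{(n+1)/2}\|v\|.\qquad∎$$

### 4.2 Varying norms

Let $g_z$, $z\in I$, be inner products on $X$, each equivalent to the given one, with norms $|\cdot|_z$. Assume that $g_z(u,v)$ is $C^1$ in $z$ and that

$$|D^1g_z(u,v)|\le L\xi(z)^\beta|u|_z|v|_z.\tag{11}$$

Put $\|f\|_g^2=\int|f(z)|_z^2\,d\mu$.

**Theorem 3.** There are a constant $C$, intervals $J_n\subset I$ and integral operators $\Pi_n$ with scalar kernels, all depending only on $\mu,L,\beta$, such that the following hold for $n\ge1$.

1. $\|1_{I\setminus J_n}v\|_g\le e^{-n}\|1_{J_n}v\|_g$ for $v\in\mathcal P_n\otimes X$.
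2. $\Pi_nf\in\mathcal P_n\otimes X$ and $\|\Pi_nf\|_g\le C\|f\|_g$.
3. If $1\le k\le n/8$ and $f$ is of class $k$ for $\|\cdot\|_g$, then
$$\|f-\Pi_nf\|_g\le\Big(\frac C{\omega(n)}\Big)^k\|D^kf\|_g+Ce^{-n}\|f\|_g+\|1_{I\setminus J_n}f\|_g.$$

*Proof.* As in (1),

$$e^{-2L\xi(z)^{1+\beta}}|v|_{z^*}\le|v|_z\le e^{2L\xi(z)^{1+\beta}}|v|_{z^*}.\tag{12}$$

In the Beta case the norms are therefore uniformly equivalent. Take $J_n=I$ and $\Pi_n=R_n$, and use Lemma 2(1).

Now let $\mu$ be normal or Gamma. Put $J=J_n=\{z\in I:\xi(z)^2\le Rn\}$ and $J^c=I\setminus J$, with $R\ge2$ to be chosen.

**Step 1: restricted range.** Choose $C_1$ with $2L\xi^{1+\beta}\le\epsilon\xi^2/4+C_1$. Let $\|\cdot\|_*$ be the $L_2(\mu)$ norm formed with $|\cdot|_{z^*}$. For $v\in\mathcal P_n\otimes X$, Lemma 2(3) and (12) give

$$\|1_{J^c}v\|_g\le e^{C_1-3\epsilon Rn/4}\,2^n\|v\|_*,\qquad\|1_{J^c}v\|_*\le e^{-\epsilon Rn}\,2^n\|v\|_*.$$

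For large $R$, the second inequality implies

$$\|v\|_*\le2\|1_Jv\|_*\le2e^{C_1+\epsilon Rn/4}\|1_Jv\|_g.$$

Thus $\|1_{J^c}v\|_g\le2^{n+1}e^{2C_1-\epsilon Rn/2}\|1_Jv\|_g$. Fix $R$ so large that assertion 1 follows for all $n\ge1$. The only property of $g$ used here is (12).

**Step 2: a wave estimate.** Let $\pi:I\to J$ be the nearest-point map. Freeze the inner product outside $J$ by setting $\tilde g_z=g_{\pi(z)}$. This family also satisfies (12), and hence assertion 1.

Fix $i\ge0$, write $Q=Q_i$, and let $\|\cdot\|_\sim$ be the $L_2(\rho^i\mu)$ norm formed with $\tilde g$. The constants below do not depend on $i$.

Let $y(t,\cdot)$ be an $X$-valued polynomial of bounded degree that solves $y_{tt}+Qy=0$. Put

$$\mathcal E(t)=\|y_t\|_\sim^2+\|\sqrt\rho\,y'\|_\sim^2.$$

Differentiate in $t$ and integrate by parts in $z$. There are no boundary terms, since $\tilde g$ is bounded and $\rho\varpi_i$ times a polynomial vanishes at the ends of $I$. We obtain

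$$\mathcal E'(t)=-2\operatorname{Re}\int\rho\,(\partial_z\tilde g_z)(y',y_t)\,\rho^id\mu .$$

By (11), and because $\partial_z\tilde g=0$ outside $J$, we have $|\mathcal E'|\le L(Rn)^{\beta/2}\mathcal E$.

There is a second bound. Put $\gamma=(1+\beta)/2<1$. The energy formed with $|\cdot|_{z^*}$ is conserved. By (12), the frozen norms differ from $|\cdot|_{z^*}$ by a factor of at most $\exp(2L(Rn)^\gamma)$. The two bounds together give

$$\mathcal E(t)\le\mathcal E(0)\exp\big(C\min\{n^{\beta/2}|t|,\ n^\gamma\}\big).$$

Let $d\ge n/8$ be an integer and let $|t|\le|s|/\sqrt d$. Since $\min\{n^{\gamma-1}|s|,n^\gamma\}\le|s|^\gamma$, we get $\mathcal E(t)\le e^{C|s|^\gamma}\mathcal E(0)$.

For a polynomial $f$, apply this first with $y(0)=0$, $y_t(0)=f$, so that $y_t=\cos(t\sqrt Q)f$. Then apply it with $y(0)=f$, $y_t(0)=0$, and integrate $y_t$ in time. This gives

$$\begin{aligned}
\|\cos(s\sqrt{Q/d})f\|_\sim&\le e^{C|s|^\gamma}\|f\|_\sim,\\
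\|f-\cos(s\sqrt{Q/d})f\|_\sim&\le d^{-1/2}|s|\,e^{C|s|^\gamma}\|\sqrt\rho f'\|_\sim.
\end{aligned}\tag{13}$$

**Step 3: a spectral cutoff.** Fix $\gamma'\in(\gamma,1)$. Put $c_m=c\,m^{-1/\gamma'}$, with $c$ chosen so that $\sum_{m\ge1}c_m=1/4$. Let $\chi$ be the convolution of $1_{[-3/4,3/4]}$ with all the uniform probability densities on $[-c_m,c_m]$. Then $\chi=1$ on $[-1/2,1/2]$, $\chi=0$ outside $[-1,1]$, and

$$\chi(x)=\int_{\mathbb R}\hat\chi(s)\cos(sx)\,ds,\qquad\hat\chi(s)=\frac{\sin(3s/4)}{\pi s}\prod_{m\ge1}\frac{\sin c_ms}{c_ms}.$$

At least $\lfloor(c|s|/e)^{\gamma'}\rfloor$ factors of the product have modulus at most $1/e$. Hence $|\hat\chi(s)|\le Ce^{-c'|s|^{\gamma'}}$.

The operator $\Phi_d^{[i]}=\chi(\sqrt{Q_i/d})$ maps into $\mathcal P_d\otimes X$ and fixes $\mathcal P_{\lfloor d/4\rfloor}\otimes X$. Integrate (13) against $|\hat\chi|$, using $\gamma'>\gamma$ and $\int\hat\chi=1$:

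$$\|\Phi_d^{[i]}f\|_\sim\le C\|f\|_\sim,\qquad\|f-\Phi_d^{[i]}f\|_\sim\le Cd^{-1/2}\|\sqrt\rho f'\|_\sim.\tag{14}$$

For fixed $n$, the frozen norms are uniformly equivalent to $|\cdot|_{z^*}$. By density and (10), the first inequality therefore extends to all $f\in L_2(\rho^i\mu;X)$. The second extends to those $f$ for which also $f'\in L_2(\rho^{i+1}\mu;X)$.

**Step 4: iteration on $J$.** Let $f$ be as in assertion 3, and put

$$e_d^i=\inf_{v\in\mathcal P_d\otimes X}\|1_J\,\rho^{i/2}(f^{(i)}-v)\|_g.$$

For $i<k$ and $v\in\mathcal P_d\otimes X$, apply the second inequality of (14) to $(f^{(i)}-v)\circ\pi$. Its derivative is $1_J(f^{(i+1)}-v')$, and $\tilde g=g$ on $J$. Taking the infimum over $v$ gives

$$e_d^i\le Cd^{-1/2}e_{d-1}^{i+1}\qquad(d\ge n/8).$$

Start with $d=\lfloor n/4\rfloor$ and iterate $k$ times. This is allowed because $\lfloor n/4\rfloor-k+1\ge n/8$. Let $v$ be the orthogonal projection of $f$ onto $\mathcal P_{\lfloor n/4\rfloor}\otimes X$ for the norm $\|1_J\cdot\|_g$. Then

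$$\|1_J(f-v)\|_g\le(C/\sqrt n)^k\|D^kf\|_g,\qquad\|1_Jv\|_g\le\|f\|_g.\tag{15}$$

**Step 5: the operator.** Take $i=0$, put $\Phi=\Phi_n^{[0]}$, and define $\Pi_nf=\Phi(1_Jf)$. By assertion 1 and (14),

$$\|\Pi_nf\|_g\le2\|1_J\Pi_nf\|_g\le C\|1_Jf\|_\sim\le C\|f\|_g.$$

This proves assertion 2. Since $\Phi v=v$,

$$f-\Pi_nf=(f-v)-\Phi\big(1_J(f-v)\big)+\Phi(1_{J^c}v).$$

Using (14), (15) and assertion 1 for $\tilde g$, we find

$$\|1_J(f-\Pi_nf)\|_g\le(C/\sqrt n)^k\|D^kf\|_g+Ce^{-n}\|f\|_g.$$

On $J^c$, assertions 1 and 2 give $\|1_{J^c}\Pi_nf\|_g\le Ce^{-n}\|f\|_g$. Assertion 3 follows. ∎

## 5. Proof of the bounds on $\delta$

Fix $\lambda$ and write $w=w_\lambda$. All constants are independent of $\lambda$ and $W$.

### Parts (a) and (b)

We may assume that $u_0$ is an $H$-valued polynomial. Indeed, its tensor-product chaos projections converge in $L_2(\mu;H)$, and $\delta$ is continuous in that norm. By Lemma 2(1), the projections do not increase any $\|D_j^iu_0\|_\mu$.

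**Derivatives of $w$.** Consider one variable $z_j$ and drop the index $j$. By (R$_k$) and (1), the derivatives of $a_z$ up to order $k$ are locally bounded as forms on $W$. So $a_z$ is $C^{k-1}$ in norm, with locally Lipschitz derivative of order $k-1$. The same then holds for $w$. Since $W$ is a Hilbert space, $w^{(k)}$ exists almost everywhere. Leibniz' rule gives, for $v\in W$,

$$a_z^\lambda(D^kw,v)=(D^ku_0,v)_H-\sum_{i=1}^k\binom ki(D^ia_z)(D^{k-i}w,v),$$

and likewise for lower orders. Put

$$y_i=|\lambda|^{1/2}|D^iw|_{z,\lambda}/i!,\qquad x_i=\|D^iu_0\|_H/i!.$$

Testing with $v=D^kw$ and using (4) gives

$$y_k\le K\Big(x_k+\sum_{i=1}^k(L\xi^\beta)^iy_{k-i}\Big).$$

Induction, using $K\sum_{i<m}(K+1)^i<(K+1)^m$, yields

$$y_k\le K\sum_{i=0}^k\big((K+1)L\xi^\beta\big)^{k-i}x_i.\tag{16}$$

**Approximation of $w$.** On $X=W$, let

$$g_z(u,v)=\tfrac12\big(a_z(u,v)+\overline{a_z(v,u)}\big)+|\lambda|(u,v)_H.$$

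Its norm is $|\cdot|_{z,\lambda}$. It satisfies (11) in each variable, uniformly in the other variables. Now let $\|\cdot\|_g$ denote the norm integrated over all variables, and let $\Pi^{(j)}$ be the operator $\Pi_{n_j}$ acting in $z_j$.

The function $v=\Pi^{(1)}\cdots\Pi^{(N)}w$ lies in $\mathcal P\otimes W$. Telescoping, Fubini's theorem and Theorem 3(2) give

$$\|w-v\|_g\le C\sum_j\|w-\Pi^{(j)}w\|_g.$$

Fix $j$, drop it again, and let $1\le k\le n/8$. Pointwise, $|\lambda|^{1/2}|w|_{z,\lambda}\le K\|u_0(z)\|_H$. Theorem 3(1), applied to the constant inner product of $H$, therefore gives

$$|\lambda|^{1/2}\|1_{I\setminus J_n}w\|_g\le K\|u_0-R_nu_0\|_\mu+Ke^{-n}\|u_0\|_\mu.$$

Combine this with Theorem 3(3), Lemma 2(1) and (16). With $C$ independent of $k$,

$$|\lambda|^{1/2}\|w-\Pi^{(j)}w\|_g\le\Big(\frac C{\omega(n)}\Big)^kk!\sum_{i=0}^k\frac{\|\xi^{\beta(k-i)}D^iu_0\|_\mu}{i!}+Ce^{-n}\|u_0\|_\mu.\tag{17}$$

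For (a), take $k=k_j$ and apply Lemma 2(2). If $n_j<8k_j$ for some $j$, use $\delta\le K\|u_0\|_\mu$ instead.

For (b), the right side of (17) is at most $CM\big((C_2k/\omega(n))^k+e^{-n}\big)$ for some $C_2\ge8$. Choose $k=\lfloor\omega(n)/(eC_2)\rfloor$, which is at most $n/8$. The bound becomes $CMe^{-c\omega(n)}$. If this $k$ is zero for some $j$, use $\delta\le KM$. ∎

### Part (c)

We compare $\mu$ with a wider Gaussian measure, as in [G, HS2]. Here that measure is used only in the proof, and the scheme is unchanged. Bounding Hermite coefficients by derivatives of bounded order in each variable also follows [HS2].

Let

$$Y_k=\max_{|\alpha|=k}\frac{|\lambda|^{1/2}|\partial^\alpha w|_{z,\lambda}}{k!\,b^\alpha}.$$

Leibniz' rule, (4) and the identity $\sum_{|\alpha'|=i}\binom\alpha{\alpha'}=\binom{|\alpha|}i$ give $Y_k\le K(M+\sum_{i<k}Y_i)$. Hence $Y_k\le KM(K+1)^k$.

Put $G(z)=\exp(\sum_jb_j|z_j|)$. The first-order bounds on $a_z$ imply

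$$G(z)^{-1}|v|_{0,\lambda}^2\le|v|_{z,\lambda}^2\le G(z)|v|_{0,\lambda}^2.$$

Let $c_j=\min\{b_j,1/2\}$. Let $\mu^*$ be the centred product Gaussian measure with variances $\eta_j^2=(1-c_j)^{-1}\le2$. We have $b_j|z_j|\le c_jz_j^2/2+b_j^2/(2c_j)$ and $\eta_j\le e^{b_j}$. Also $\mathbb Ee^{t|x|}\le e^{t+t^2/2}$ for standard normal $x$ and $t\ge0$. Therefore

$$G\mu\le C_*\mu^*,\qquad\int G\,d\mu^*\le C_*,\qquad C_*=\exp\sum_j(2b_j+b_j^2).$$

The constant $C_*$ is bounded in terms of $\sigma$ and $S$. Let $\|\cdot\|_*$ be the $L_2(\mu^*)$ norm formed with $|\cdot|_{0,\lambda}$. We obtain

$$\|f\|_g\le C\|f\|_*,\qquad|\lambda|^{1/2}\|\partial^\alpha w\|_*\le CM|\alpha|!\,((K+1)b)^\alpha.$$

Expand $w=\sum_\nu w_\nu\prod_jh_{\nu_j}(z_j/\eta_j)$ in normalized Hermite polynomials. Since $h_m'=\sqrt m\,h_{m-1}$, integration by parts gives

$$|w_\nu|_{0,\lambda}\le\eta^\alpha\sqrt{\frac{(\nu-\alpha)!}{\nu!}}\;\|\partial^\alpha w\|_*\qquad(\alpha\le\nu).$$

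So $|\lambda|^{1/2}|w_\nu|_{0,\lambda}\le CMm_\nu$, where

$$m_\nu=\min_{\alpha\le\nu}|\alpha|!\,(C_3b)^\alpha\sqrt{\frac{(\nu-\alpha)!}{\nu!}},\qquad C_3=\sqrt2(K+1).$$

Fix an integer $\ell>2/\sigma$ and use $\alpha_j=\min\{\nu_j,\ell\}$. The number $C_4=1+\sum_{i\ge\ell}((i-\ell)!/i!)^{\sigma/2}$ is finite. Sum first over all $\nu$ with the same $\alpha$. Then use $\alpha!\le\ell^{|\alpha|}$ and the multinomial theorem:

$$\sum_\nu m_\nu^\sigma\le\sum_{\max_j\alpha_j\le\ell}|\alpha|!^\sigma\,C_4^{|\alpha|}(C_3b)^{\sigma\alpha}\le\sum_{k\ge0}k!^{\sigma-1}(\ell C_4C_3^\sigma S)^k.$$

The last series converges because $\sigma<1$, and it does not depend on $N$.

Let $\Lambda$ consist of the indices of the $d$ largest $m_\nu$, with ties resolved in favour of smaller $|\nu|$. Since $m_\nu$ is nonincreasing in each $\nu_j$, the set $\Lambda$ is downward closed. So the scaled Hermite polynomials with indices in $\Lambda$ span

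$$\mathcal P=\operatorname{span}\{z^\nu:\nu\in\Lambda\}.$$

For $\nu\notin\Lambda$ we have $m_\nu\le d^{-1/\sigma}\|m\|_{\ell^\sigma}$. This gives Stechkin's estimate

$$\delta\le CM\Big(\sum_{\nu\notin\Lambda}m_\nu^2\Big)^{1/2}\le CM\,d^{1/2-1/\sigma}\|m\|_{\ell^\sigma}.$$

The proof of Theorem 1 is complete. ∎

## 6. Consequences

**Corollary 4.** Assume the hypotheses of (KS), with the stationary spatial estimate understood uniformly in $z$, as it is verified in [KS, §6]. Then, with no restriction on the final time or the step size,

$$\|U^l-u(t_l)\|_\mu\le C\Big(n^{-\ell}\|u_0\|_{H_\rho^{2\ell}(H)}+m^{-p_x}\|u_0\|_{L_2(\mathcal D^{s+1})}+\tau^{p_t}\|u_0\|_{L_2(\mathcal D^{p_t})}\Big).$$

If all parameters are Beta distributed, $n^{-\ell}$ may be replaced by $n^{-2\ell}$.

*Proof.* The almost sure bounds on the forms extend by continuity to all $z\in\prod_jI_j$. Condition (S) is then clear. We verify (R$_k$) with $k_j=2\ell$ and $\beta=0$.

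Fix one self-adjoint operator $T=A_{z_0}$ with domain $\mathcal D^1$. For $1\le i\le2\ell$, the form $c=D_j^ia_z$ is Hermitian, and it is bounded on $V$ by the uniform boundedness principle. Our weights $\rho_j$ are at most those of [KS]. Their hypothesis and symmetry therefore give

$$|c(u,v)|\le C\min\{\|Tu\|_H\|v\|_H,\ \|u\|_H\|Tv\|_H\}\qquad(u,v\in\mathcal D^1).$$

For $x,y$ with bounded spectral support for $T$, apply the three-lines theorem to $c(T^{-\zeta}x,T^{\bar\zeta-1}y)$ on $0\le\operatorname{Re}\zeta\le1$. At $\zeta=1/2$, and then by density,

$$|c(u,v)|\le C\|T^{1/2}u\|_H\|T^{1/2}v\|_H\le C'[u]_z[v]_z\qquad(u,v\in V).$$

Now apply (2) and (a) with $\varepsilon_s\le Cm^{-p_x}$, $q=p_t$ and $n_j=\lfloor n/N\rfloor$. For $n<N$, use $\delta\le K\|u_0\|_\mu$. ∎

For abstract non-symmetric forms, I do not claim that the operator-domain hypothesis of [KS] implies (R$_k$). For uniformly elliptic divergence-form operators, symmetric or not, (R$_k$) follows from $L_\infty$ bounds on the weighted $z$-derivatives of the coefficients. It thus covers discontinuous coefficients, for which the operator domains generally depend on $z$.

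**Lognormal diffusion.** Let $\mathcal O$ be a bounded convex polygon, $H=L_2(\mathcal O)$ and $V=H_0^1(\mathcal O)$. Let $z$ be standard normal and

$$a_z(u,v)=\int_{\mathcal O}e^{\psi_z}\,\nabla u\cdot\nabla\bar v,\qquad\psi_z=\sum_jz_j\psi_j,$$

with real $\psi_j\in L_\infty$. Then $|\partial^\alpha a_z(u,v)|\le b^\alpha[u]_z[v]_z$ with $b_j=\|\psi_j\|_\infty$. So the hypotheses on the forms in (a), (b) and (c) hold.

Suppose also that $\psi_j\in W^{1,\infty}$, and let $W$ be the linear finite element space on a shape-regular mesh of width $h$. The equation $A_zv=f$ reads $-\Delta v=e^{-\psi_z}f+\nabla\psi_z\cdot\nabla v$. Hence $H^2$ regularity and the Aubin–Nitsche argument give

$$\varepsilon_0(z)\le Ch^2\exp\Big(C\sum_j\|\psi_j\|_{W^{1,\infty}}|z_j|\Big).$$

For deterministic $u_0\in L_2(\mathcal O)$, total degree $n$, and a method as in (3), we conclude that

$$\|U^l-u(t_l)\|_\mu\le C\big(e^{-c\sqrt n}+h^2/t_l+(\tau/t_l)^p\big)\|u_0\|_{L_2(\mathcal O)}.$$

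With the spaces from (c), the first term becomes $d^{1/2-1/\sigma}$. The constant is then independent of $N$ as long as $\sum_jb_j^\sigma$ and $\sum_j\|\psi_j\|_{W^{1,\infty}}$ stay bounded.

## 7. Sharpness

Take $N=1$, $\mathbb P=\mu$, $V=H=\mathbb C$ and $a_z(u,v)=a(z)u\bar v$. Every approximation of $u(t)$ from $\mathcal P_n$ has error at least $\|u(t)-R_nu(t)\|_\mu$.

**The rate in (a) is optimal for all three types.** Let $u_0$ be the normalized orthogonal polynomial of degree $n+1$. The error at $t=0$ is $1$. Repeated use of (9) gives $\sum_{i\le k}\|D^iu_0\|_\mu\le C\omega(n)^k$.

**For normal parameters it is optimal even for deterministic data.** Let $u_0=1$ and $\Omega=2\sqrt n$, and define $a$ by

$$e^{-a(z)}=\tfrac12+\tfrac14\Omega^{-k}\cos\Omega z.$$

Then (R$_k$) holds with $L$ independent of $n$. The squared moduli of the Hermite coefficients of $e^{i\Omega z}$ are the Poisson probabilities with mean $4n$. Chebyshev's inequality gives $\|R_n\cos\Omega z\|_\mu^2\le4/(9n)$, while $\|\cos\Omega z\|_\mu^2\ge1/2$. So the error at $t=1$ is at least $c_kn^{-k/2}$.

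**The exponent $1/2$ in (b) is optimal for normal parameters.** The argument is in the spirit of Hille [Hi]. Let $a(z)=2+\sin z$ and $u_0=1$. This coefficient is entire and uniformly elliptic, and all its derivatives are bounded by $1$ on $\mathbb R$. Put $f=u(1)=e^{-2-\sin z}$.

Suppose that $\|f-R_nf\|_\mu\le Ce^{-cn^\gamma}$ for all $n$, with $\gamma>1/2$. Taylor's formula and $h_m'=\sqrt m\,h_{m-1}$ give $\|h_m(\cdot+iy)\|_\mu\le e^{|y|\sqrt m}$. So the Hermite series of $f$ converges locally in $L_2(\mathbb C)$, hence locally uniformly, and its sum is $f$. Moreover,

$$\|f(\cdot+iy)\|_\mu\le C\sum_me^{|y|\sqrt m-c'm^\gamma}\le\exp\big(C(1+|y|)^{2\gamma/(2\gamma-1)}\big).$$

But $|f(x+iy)|\ge\exp(-2+\frac12\cosh y)$ for $x\in[-5\pi/6,-\pi/6]$. This is a contradiction for large $y$. In particular, a rate $e^{-cn}$ is impossible here.

**The condition $\beta<1$ cannot be relaxed to $\beta=1$.** For normal $z$, the coefficient $a(z)=e^{z^2}$ satisfies (R$_k$) with $\beta=1$. However, $\int a|v|^2d\mu=\infty$ for every nonzero polynomial $v$, so the Galerkin scheme is undefined.

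## References

- [BNT] I. Babuška, F. Nobile, R. Tempone, *A stochastic collocation method for elliptic partial differential equations with random input data*, SIAM J. Numer. Anal. 45 (2007).
- [BCDM] M. Bachmayr, A. Cohen, R. DeVore, G. Migliorati, *Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients*, ESAIM M2AN 51 (2017).
- [CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
- [CD] M. Crouzeix, B. Delyon, *Some estimates for analytic functions of strip or sectorial operators*, Arch. Math. 81 (2003).
- [DNSZ] D. Dũng, V. K. Nguyen, C. Schwab, J. Zech, *Analyticity and sparsity in uncertainty quantification for PDEs with Gaussian random field inputs*, arXiv:2201.01912.
- [G] C. J. Gittelson, *Stochastic Galerkin discretization of the log-normal isotropic diffusion problem*, Math. Models Methods Appl. Sci. 20 (2010).
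- [Ha] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.
- [Hi] E. Hille, *Contributions to the theory of Hermitian series II*, Trans. Amer. Math. Soc. 47 (1940).
- [HS1] V. H. Hoang, C. Schwab, *Sparse tensor Galerkin discretization of parametric and random parabolic PDEs*, SIAM J. Math. Anal. 45 (2013).
- [HS2] V. H. Hoang, C. Schwab, *N-term Wiener chaos approximation rates for elliptic PDEs with lognormal Gaussian random inputs*, Math. Models Methods Appl. Sci. 24 (2014).
- [IPX] K. Ivanov, P. Petrushev, Y. Xu, *Sub-exponentially localized kernels and frames induced by orthogonal expansions*, arXiv:0809.3421.
- [KS] K. Klioba, C. Seifert, *Approximation of random evolution equations of parabolic type*, arXiv:2404.07660.
- [LMM] S. Larsson, C. Mollet, M. Molteni, *Quasi-optimality of Petrov–Galerkin discretizations of parabolic problems with random coefficients*, arXiv:1604.06611.
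- [Lu] D. S. Lubinsky, *A survey of weighted approximation for exponential weights*, arXiv:math/0701099.
- [MSZ] C. Marcati, C. Schwab, J. Zech, *Sparsity for infinite-parametric holomorphic functions on Gaussian spaces*, arXiv:2504.21639.
- [MS] A. Mugler, H.-J. Starkloff, *On the convergence of the stochastic Galerkin method for random elliptic partial differential equations*, ESAIM M2AN 47 (2013).
- [NT] F. Nobile, R. Tempone, *Analysis and implementation issues for the numerical approximation of parabolic equations with random coefficients*, Internat. J. Numer. Methods Engrg. 80 (2009).
- [T] V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, 2006.
- [ZG] G. Zhang, M. Gunzburger, *Error analysis of a stochastic collocation method for parabolic partial differential equations with random input data*, SIAM J. Numer. Anal. 50 (2012).
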